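\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\no}{\noindent}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}

\begin{document}

\title[Links and analytic invariants via orders of vanishing]
{Links and analytic invariants of two superisolated quintics, via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luengo-Velasco, Melle-Hern\'andez and
N\'emethi which refutes the Seiberg--Witten invariant conjecture, the universal
abelian cover conjecture and the geometric genus conjecture. This includes the
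existence of two Gorenstein surface singularities with the same integral homology
sphere link but different geometric genus, embedding dimension and multiplicity.
All three differences follow from one lower bound on orders of vanishing, proved
by inspecting a Taylor series modulo $t^6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Several conjectures predicted that much of the analytic structure of a
$\bq$-Gorenstein surface singularity can be read from its link, provided that the
link is a rational homology sphere \cite{NN,NW90,NW02}. Luengo-Velasco,
Melle-Hern\'andez and N\'emethi \cite{LMN} disproved three of them, using the
superisolated singularities of \cite{Lu}. They also showed that the embedding
dimension and the multiplicity of a Gorenstein singularity are not determined by
its link, and that the minimal and maximal cycles can differ, even when the link is
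an integral homology sphere.

The difficult part of their theorem compares a universal abelian cover, whose
equations are not known, with a Brieskorn singularity having the same link. In
\cite{LMN} this is done by a case analysis of cyclic group actions on double
points. The analysis is written out for $\bz_4$ and omitted for $\bz_5$, the case
which gives an integral homology sphere. The geometric genera are then compared by
means of a deformation theorem from \cite{NW90}. Stevens \cite{St} later found
examples with explicit equations. He determines the section ring of a root of the
hyperplane bundle on the exceptional curve, and deforms its equations with the help
of computer algebra.

\subsection{}
The proof below needs no classification of group actions, no equations for the
cover and no construction of deformations. We show that every non-unit on the cover
vanishes to order at least $3$ along one exceptional curve (Fact A). The statements
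on embedding dimension and multiplicity follow at once. So does the statement on
the geometric genus, once the latter is written as a count of orders of vanishing
(Fact B).

The examples, and the description of the cover in \ref{cover}, come from
\cite{LMN}, but no result of that paper is assumed. The idea of working on the
exceptional curve $C$ is that of \cite{St}, where quintics are also studied. In the
language used there, the computation in Fact A says that $H^0(C,L)=H^0(C,2L)=0$,
where $5L$ is the hyperplane class. Fact B belongs to the theory of Pinkham
\cite{Pi} and Tomari--Watanabe \cite{TW}, and we prove the case we need directly.
The contribution of this note is that these two elementary facts suffice. The
remaining parts of the theorem already have short proofs in \cite{LMN}. We verify
them with small savings: no classification of cuspidal curves is used, and only the
sign of the torsion is needed.

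Section 2 constructs the singularities, and Section 3 recalls the conjectures and
states the theorem. Sections 4 and 5 contain the proof.

\section{Two superisolated singularities}

\subsection{Definitions and notations.}\label{curves}
Let $C_\pm=\{F_\pm=0\}\subset\bp^2$ be the curve parametrized by
$$(x:y:z)=(t^2\pm t^5:t^4:1+2t^3),\qquad t\in\bp^1 .$$
Both curves are classical, cf.\ \cite{Na}. Since $5$ is prime and $C_\pm$ is not a
line, the parametrization is birational onto a quintic. Hence the
$\delta$-invariants of the singular points add up to $6$. Put $u=x/z$ and $v=y/z$.
At $t=0$ the function $u$ has order $2$.

On $C_+$ we have $v-u^2+uv^2=-t^{13}/(1+2t^3)^3$. So $t=0$ is a cusp of type
$(2,13)$. It has $\delta=6$, and there is no other singularity.

On $C_-$ we have $v-u^2=(4t^7-t^{10})/(1+2t^3)^2$. So $t=0$ is a cusp of type
$(2,7)$, with $\delta=3$. Moreover,
$$(u',v')=\frac{t(2+t^3)}{(1+2t^3)^2}\,(1-4t^3,\ 2t^2)$$
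vanishes at the three roots of $t^3=-2$. As the total is $6$, these are three
ordinary cusps, no two branches meet, and there is no other singularity.

We set
$$X_\pm=\{F_\pm(x,y,z)=z^6\},\qquad B=\{x^2+y^{13}+z^{31}=0\},$$
regarded as germs at the origin of $\bc^3$. The sign is dropped when it does not
matter.

\subsection{Invariants.}\label{inv}
We use Laufer's formula \cite{La}: for a resolution $\tilde V$ of a normal surface
singularity $V$, with exceptional curve $E$,
\begin{equation}\label{laufer}
p_g(V)=\dim H^0(\tilde V\setminus E,\Omega^2)/H^0(\tilde V,\Omega^2).
\end{equation}
The germ $V$ is Gorenstein if $V\setminus0$ carries a nowhere vanishing holomorphic
$2$-form $\omega$. In that case $p_g(V)$ is the codimension in $\co_V$ of the ideal
of those $f$ for which $f\omega$ is holomorphic on $\tilde V$.

\vspace{1mm}
\no$\bullet$ Let $\tilde X$ be the blow-up of $X$ at the origin. Its exceptional
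curve is $C$. Over $\{z\neq0\}\subset\bp^2$, which contains all the cusps,
$\tilde X$ is given by $z=F(u,v,1)$. At the remaining points the Cartier divisor
$C$ is smooth. So $\tilde X$ is smooth. We have $C^2=-5$ and, by adjunction,
$\dv\omega=-3C$. Therefore
$$p_g(X)=\dim\bc\{x,y,z\}/(x,y,z)^3=10,\qquad K^2+s=-45+1=-44 .$$
Here $K$ is the canonical cycle and $s$ is the number of exceptional components.
The sum $K^2+s$ is the same for all resolutions.

\vspace{1mm}
\no$\bullet$ The surface $\tilde X$ retracts onto $C$, which is homeomorphic to
$S^2$. So the link of $X$ has first homology $\bz_5$, generated by a meridian of
$C$. A good resolution is obtained by embedded resolution of the cusps.

\subsection{The universal abelian covers.}\label{cover}
The $\bz_5$-cover of $\tilde X\setminus C$ extends to a branched cover
$\bar Y\to\tilde X$. Locally it is $w^5=g$, where $g$ is an equation of $C$. The
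Cartier divisor $\bar C=\{w=0\}$ maps isomorphically onto $C$, and
$(5\bar C)^2=5\,C^2$ gives $\bar C^2=-1$. Contracting $\bar C$ yields the universal
abelian cover $Y_\pm$ of $X_\pm$. It is Gorenstein, because $\omega$ pulls back to
a nowhere vanishing form.

The singular points of $\bar Y$ lie over the cusps. They are Brieskorn
singularities with exponents $(2,13,5)$, $(2,7,5)$ or $(2,3,5)$. These triples are
pairwise coprime, so each point is resolved by a unimodular star-shaped tree of
rational curves whose arms have the exponents as determinants. The strict transform
of $\{w=0\}$ meets the end of the arm of determinant $5$ transversally \cite{OW}.
This gives a good resolution of $Y$, again by a tree of rational curves. Its
lattice is the orthogonal sum of these unimodular lattices and the span of the
total transform $Z$ of $\bar C$. Since $Z^2=-1$, \emph{the links of $Y_+$ and $Y_-$
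are integral homology spheres}.

\section{The conjectures and the theorem}

In this section $V$ is a normal surface singularity whose link $M$ is a rational
homology sphere, and $H=H_1(M,\bz)$.

\subsection{SWC}\label{SWC}
Put ${\bf sw}(M)={\mathcal T}(M)-\lambda(M)/|H|$. Here ${\mathcal T}$ is the
Reidemeister--Turaev torsion of the canonical $spin^c$ structure, and $\lambda$ is
the Casson--Walker invariant normalized as in \cite{Le}. The Seiberg--Witten
invariant conjecture \cite{NN} has two parts:

\vspace{1mm}
\no\emph{(a) $p_g(V)\leq{\bf sw}(M)-(K^2+s)/8$; \ (b) equality holds if $V$ is
$\bq$-Gorenstein.}

\subsection{UACC}\label{UACC}
The universal abelian cover conjecture \cite{NW02} says:

\vspace{1mm}
\no\emph{If $V$ is $\bq$-Gorenstein, then its graph satisfies the semigroup and
congruence conditions, and its universal abelian cover is defined, up to
equivariant equisingular deformation, by the splice equations of the graph.}

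\vspace{1mm}
We need only the following about these notions (see \cite{NW05} for the first two).

\no(i) For a star-shaped graph with three arms of determinants $p,q,r$, the splice
equation is $x^p+y^q+z^r=0$.

\no(ii) Remove a node, that is, a vertex of valency at least $3$. Suppose that one
of the resulting components contains exactly one node of the graph, from which
exactly two chains run to leaves, with determinants $2$ and $3$. Then the semigroup
condition requires the determinant of that component to lie in the semigroup
$\langle2,3\rangle$.

\no(iii) As in \cite{LMN}, equisingularity is understood in the sense of Wahl
\cite{Wa}. The geometric genus is constant in such deformations.

\subsection{GGC and other invariants.}
The geometric genus conjecture (cf.\ \cite[(3.2)]{NW90}) says: \emph{if $V$ is
$\bq$-Gorenstein, then $p_g(V)$ is determined by $M$.} One may ask the same about
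the embedding dimension and the multiplicity. One may also ask whether Artin's
minimal cycle $Z_{min}$ equals the maximal cycle $Z_{max}$, the exceptional part of
the divisor of a general element of the maximal ideal.

\subsection{The result.}
The following is the theorem of \cite{LMN}, with the examples named.

\begin{theorem}\
\begin{enumerate}
\item The hypersurface $X_-$ satisfies $p_g>{\bf sw}(M)-(K^2+s)/8$. So both parts
of the SWC fail.
\item The UACC fails for the hypersurfaces $X_\pm$, and for the Gorenstein
singularities $Y_\pm$, whose links are integral homology spheres. For $X_-$ and
$Y_-$ the semigroup condition fails. For $X_+$ and $Y_+$ the splice equation exists
and defines $B$, but no equisingular deformation connects $Y_+$ with $B$.
\item The Gorenstein singularities $Y_+$ and $B$ have the same star-shaped graph
and the same link $\Sigma(2,13,31)$, but
$$p_g(Y_+)<p_g(B),\qquad\embdim Y_+>\embdim B,\qquad\mult Y_+>\mult B .$$
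So, even for integral homology sphere links, the GGC and part (b) of the SWC fail,
and the Hilbert--Samuel function is not topological.
\item There is an isolated complete intersection with integral homology sphere
link for which $Z_{min}\neq Z_{max}$.
\end{enumerate}
\end{theorem}

\section{The counterexamples}

\subsection{Counterexample for the SWC: the hypersurface $X_-$.}
The link $M$ of $X_-$ bounds a neighbourhood of $C_-$ in $\tilde X$. So it is the
$(-5)$-surgery on the connected sum of the knots of the four cusps. For the
$(-d)$-surgery on a knot with symmetrized Alexander polynomial $\Delta$, the
surgery formula \cite{Le} reads
$$\lambda=(d-1)(d-2)/24-\Delta''(1)/2 .$$
The number $\Delta''(1)/2$ is additive under connected sum, and it equals
$(p^2-1)(q^2-1)/24$ for the $(p,q)$ torus knot. Hence
$\lambda(M)=\frac12-(6+1+1+1)=-\frac{17}2$.

For a good resolution graph, with valencies $\delta_i$ and meridians $g_i\in H$,
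the plumbing formula of \cite[\S5]{NN} gives
$${\mathcal T}(M)=\frac1{|H|}\sum_{\chi\neq1}\ \prod_{\delta_i\neq2}
(\chi(g_i)-1)^{\delta_i-2}.$$
Here $\chi$ runs over the characters of $H$, and it is assumed that none of the
values $\chi(g_i)$ which occur equals $1$. In our case $\chi(g_i)=\xi^{m_i}$, where
$\xi$ is a primitive fifth root of unity and $m_i$ is the multiplicity in the total
transform of $C_-$. The curve $C_-$ has valency $4$, and a cusp of type $(2,q)$
contributes two leaves with $m_i=2,q$ and one node with $m_i=2q$. Put
$\tau=\xi+\xi^{-1}<2$. Since $\xi^7+1=\xi^2(\xi^3+1)$, the summand is
$$(\xi-1)^2\left(\frac{\xi^3+1}{\xi^2-1}\right)^3\frac{\xi^7+1}{\xi^2-1}
=\frac{\xi^2(\xi^2-\xi+1)^4}{(\xi-1)^2}=\frac{(\tau-1)^4}{\tau-2}<0 .$$
So ${\mathcal T}(M)<0$, and
$${\bf sw}(M)-\frac{K^2+s}8<\frac{17}{10}+\frac{44}8<10=p_g(X_-).$$
This proves (1).

\subsection{Counterexamples for the semigroup condition: $X_-$ and $Y_-$.}
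In the graphs of $X_-$ and $Y_-$, the strict transform of the quintic is a node of
valency $4$. Remove it, and consider the component lying over an ordinary cusp. For
$X_-$ this is the chain $(-2,-1,-3)$, attached at its middle vertex. For $Y_-$ it
is the graph $E_8$, attached at the end of its arm of determinant $5$. In both
cases \ref{UACC}(ii) applies and the determinant is $1\notin\langle2,3\rangle$.
This proves (2) for $X_-$ and $Y_-$.

\subsection{The embedding dimension and the multiplicity of $Y_+$.}\label{emb}
Let $\fm$ be the maximal ideal of $\co_{Y_+}$.

\begin{factA}
Every $f\in\fm$ vanishes to order at least $3$ along $\bar C$.
\end{factA}

\begin{proof}
Suppose that $f$ has order $n\in\{1,2\}$. Since $z$ has order $5$, the quotient
$f^5/z^n$ restricts to a nonzero rational function on $\bar C\cong C_+$. On the
normalization $\bp^1$, the effective Cartier divisor $\dv f-n\bar C$ cuts out an
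effective divisor $A$, and $\dv z-5\bar C$ cuts out the line section
$A'=\{1+2t^3=0\}+2\cdot\infty$. The rational function has divisor $5A-nA'$. So
$\deg A=n$, and the function equals
$$h(t)^5/(1+2t^3)^n,\qquad\text{where }\ h=h_0+h_1t+h_2t^2\neq0 .$$

Near the cusp, $\bar Y$ is given by $w^5=z=F_+(u,v,1)$. There $f/w^n$ is a
holomorphic fifth root of $f^5/z^n$, and its restriction to $\bar C=\{w=0\}$ is a
power series in $u$ and $v$. Hence
$$h(t)(1+2t^3)^{-n/5}\equiv(h_0+h_1t+h_2t^2)\bigl(1-\tfrac{2n}5t^3\bigr)\pmod{t^6}$$
is a power series in $u(t)\equiv t^2-t^5$ and $v(t)\equiv t^4$. Modulo $t^6$, any
such series is a linear combination of $1$, $t^2-t^5$ and $t^4$. The coefficients
of $t$ and $t^3$ give $h_1=h_0=0$. Those of $t^2$ and $t^5$ give
$(1-\frac{2n}5)h_2=0$. So $h=0$, a contradiction.
\end{proof}

By Fact A, the elements of $\fm^2$ have order at least $6$ along $\bar C$. Every
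nonzero linear form in $x,y,z$ has order exactly $5$. So $x,y,z$ are linearly
independent in $\fm/\fm^2$. They do not generate $\fm$: otherwise every function on
$Y_+$ would be a power series in $x,y,z$, and $\bz_5$ would act trivially. Therefore
$$\embdim Y_+\geq4>3=\embdim B .$$
Every normal surface singularity satisfies Abhyankar's inequality
$\embdim\leq\mult+1$ \cite{Ab}. Hence $\mult Y_+\geq3>2=\mult B$.

\subsection{The geometric genus of $Y_+$.}
The graph $\Gamma$ of $B$ is given by the standard recipe \cite{OW}. It consists of
a chain of nine curves, listed in order below, and a tenth curve $E'$ which meets
the central curve $E_0$.
$$
\begin{array}{c|ccccccccc|c}
 &E_1&&&&&E_0&&&&E'\\ \hline
E_i^2&-7&-2&-2&-2&-2&-2&-2&-2&-5&-2\\
Z&1&6&11&16&21&26&18&10&2&13\\
D&26&182&338&494&650&806&558&310&62&403
\end{array}
$$
By the same recipe, $\Gamma\setminus E_1$ is the graph of the Brieskorn singularity
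with exponents $(2,13,5)$, which is the singular point of $\bar Y_+$. (The two
graphs are confirmed by the identities
$2-\frac12-\frac9{13}-\frac{25}{31}=\frac1{806}$ and
$2-\frac12-\frac9{13}-\frac45=\frac1{130}$.)

In the resolution of $Y_+$ from \ref{cover}, the strict transform of $\bar C$ takes
the place of $E_1$. The total transform $Z$ is orthogonal to the other nine curves,
which forces the coefficients in the table. Then $Z\cdot E_1=Z^2=-1$ gives
$E_1^2=-7$. So $Y_+$ also has the graph $\Gamma$, and its link is $\Sigma(2,13,31)$.

\begin{factB}
Let $V$ be a Gorenstein singularity with graph $\Gamma$. Let $\nu$ be the order of
vanishing along $E_0$, and put $S_V=\nu(\co_V\setminus0)$. Then
$$S_V\subset\langle26,62,403\rangle\qquad\text{and}\qquad
p_g(V)=\#\{k\in S_V:k\leq315\}.$$
\end{factB}

\begin{proof}
The cycle $D$ in the table satisfies $D\cdot E_0=-1$ and is orthogonal to all the
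other curves. Let $D_f$ be the non-exceptional part of $\dv f$. From
$D\cdot\dv f=0$ we get $\nu(f)=D\cdot D_f$. Every coefficient of $D$ is a multiple
of $26$, $62$ or $403$, and this proves the inclusion.

The same formula shows that $D_f$ misses $E_0$ whenever $\nu(f)<806$. Suppose that
$\nu(f)=\nu(f')=k<806$, and let $c$ be the value of $f/f'$ at a general point
$P\in E_0$. If $f-cf'$ had order $k$, then $D_{f-cf'}$ would pass through $P$,
which is impossible. So for $k<806$ the quotient $\{\nu\geq k\}/\{\nu>k\}$ has
dimension $1$ if $k\in S_V$, and is zero otherwise.

The divisor of $\omega$ is the canonical cycle, which depends only on $\Gamma$. On
$B$ the coordinates have weights $403,62,26$, and $\omega=dy\wedge dz/x$ has weight
$-315$. So $\omega$ has a pole of order $316$ along $E_0$. If $f\omega$ has no pole
along $E_0$, then it has none along the arms either. Indeed, each arm contracts to
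a cyclic quotient singularity, for which the quotient in \eqref{laufer} is zero.
Hence $p_g(V)=\dim\co_V/\{\nu\geq316\}$, which is the stated number.
\end{proof}

The coordinate functions show that $S_B=\langle26,62,403\rangle$. On $Y_+$, by Fact
A, every $f\in\fm$ is divisible by $w^3$ near the singular point of $\bar Y_+$. So
$\nu(f)\geq3\cdot26=78$. Thus $S_{Y_+}$ is a subset of $S_B$ which omits $26$, $52$
and $62$, and Fact B gives
$$p_g(Y_+)\leq p_g(B)-3 .$$
Together with \ref{emb}, this proves (3).

The graph of $X_+$ is star-shaped as well. Two of its arms have determinants $2$
and $13$, and the third is the strict transform of $C_+$, with self-intersection
$-5-26=-31$. So $X_+$ and $Y_+$ both have the equation of $B$ as splice equation,
and both have $Y_+$ as universal abelian cover. Since $p_g(Y_+)\neq p_g(B)$, no
equisingular deformation connects $Y_+$ with $B$. This completes the proof of (2).

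\subsection{Remark.}
The argument of \ref{emb} also applies to the quartic $(t^2:t^4:1+t^3)$, the case
treated in detail in \cite{LMN}. Again $u\equiv t^2-t^5$ and $v\equiv t^4$ modulo
$t^6$. The number $2n/5$ becomes $n/4$, and linear forms have order $4<6$. So that
universal abelian cover is not a hypersurface either.

\section{Minimal and maximal cycles}

\subsection{A complete intersection.}
As in \cite{LMN}, we use the following example from \cite{NW90}:
$$W=\{x^2=u^3+v^2y,\ \ y^2=v^3+u^2x\}\subset(\bc^4,0).$$
Blow up the origin with weights $2,2,3,3$ for $u,v,x,y$. The exceptional curve $E$
of $W$ lies in $\{x^2=u^3,\ y^2=v^3\}$. So it is covered by the charts $ux\neq0$
and $vy\neq0$, which are exchanged by the symmetry of the equations. In the first
chart write $(u,x,v,y)=(\rho^2a,\rho^3a,\rho^2b,\rho^3c)$, with $a\neq0$. The
equations become
$$a^2=a^3+\rho b^2c,\qquad c^2=b^3+\rho a^3 .$$
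Along $\rho=0$ we have $a=1$, and the implicit function theorem expresses $a$ and
$\rho$ in terms of $b$ and $c$. So the blow-up is smooth there, and
$E=\{c^2=b^3\}$. Thus $W$ is an isolated complete intersection, resolved by a
single rational curve $E$ with two cusps.

We have $\dv v=2E+D_v$, where $D_v=\{b=0\}$ meets $E$ only at the cusp of the first
chart, with multiplicity $2$. Hence $E^2=-1$. Since $E$ is homeomorphic to $S^2$,
the link is an integral homology sphere. Finally $Z_{min}=E$, while the coordinates
have orders $2,2,3,3$ along $E$, so that $Z_{max}=2E$. The two cycles also differ
on every other resolution, where their coefficients along the strict transform of
$E$ are still $1$ and $2$. This proves (4), and the theorem. \qed

\end{document}
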